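\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hmarginratio=1:1]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}

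\title{On the largest truant of a sum of generalized polygonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kane and Yang proved that a sum of generalized $m_i$-gonal numbers with $\operatorname{lcm}(m_i-2)\leq\M$ is universal once it represents the positive integers up to a threshold $\Gamma_\M\ll_\varepsilon\M^{43+\varepsilon}$. We show that $\log(\Gamma_\M/\M)$ lies between $(\log\M)^{1/3-o(1)}$ and $\log\M/(\log\log\M)^{1-o(1)}$. The upper bound needs only $\max(m_i-2)\leq\M$. In this larger class, setting aside the sums with exactly two terms of small weight, we prove that the threshold is $\M\exp((\log\M)^{1/2+o(1)})$.
\end{abstract}
\maketitle

\section{Introduction}

By the $15$-theorem of Conway and Schneeberger (see \cite{Bh}), one can decide whether a positive-definite quadratic form with integral Gram matrix represents all positive integers by testing those up to $15$. This paper concerns the length of the corresponding test for polygonal numbers. For $m\geq3$ and $x\in\ZZ$, let $P_m(x)\coloneqq(m-2)\binom x2+x$. A \textit{sum of generalized polygonal numbers}, or briefly a \textit{sum}, is a polynomial
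$$
F(x)=\sum_i a_iP_{m_i}(x_i)
$$
in finitely many integer variables, with integers $1\leq a_1\leq a_2\leq\cdots$. It is \textit{universal} if it represents every positive integer. Otherwise the least positive integer that it misses is its \textit{truant} $t(F)$. The best constant in a finiteness theorem for a class of sums is the largest truant of a non-universal member.

When all $m_i$ equal $m$, this constant is denoted by $\gamma_m$. For example, $\gamma_3=8$ by Bosma and Kane \cite{BK} and $\gamma_5=109$ by Ju \cite{Ju}. Kane and Liu \cite{KL} obtained $m-4\leq\gamma_m\ll_\varepsilon m^{7+\varepsilon}$, and Kim and Park \cite{KP} proved that $\gamma_m\ll m$. For mixed sums, Kane and Yang \cite{KY} introduced the class $\cC_\M$ defined by $\operatorname{lcm}_i(m_i-2)\leq\M$. They showed that its constant satisfies
$$
\Gamma_\M\ll_\varepsilon\M^{43+\varepsilon},
$$
with an ineffective implied constant, and lowered the exponent to $27+\varepsilon$ when all $m_i\geq36$. Yang \cite{Ya} made the case $\M=2$ explicit.

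We also work with the larger class $\cC_\M^*$ defined by $\max_i(m_i-2)\leq\M$, and we write $\Gamma_\M^*$ for its constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all sufficiently large $\M$,
$$
\M\exp\left(\frac{(\log\M)^{1/3}}{(\log\log\M)^{C}}\right)\leq\Gamma_\M\leq\Gamma_\M^*\leq\M\exp\left(\frac{\log\M\,(\log\log\log\M)^{21}}{\log\log\M}\right).
$$
\end{theorem}

In particular, the correct exponent of $\M$ is $1$, but no bound $\M(\log\M)^{O(1)}$ holds. The next theorem finds the size of the remaining factor in $\cC_\M^*$, apart from one family of sums. The \textit{weight} of a term $aP_m$ is $a(m-2)$. A term of a sum in $\cC_\M^*$ is \textit{light} if its weight is at most $\exp(\sqrt{\log\M})$.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that the following hold for all sufficiently large $\M$.
\begin{enumerate}
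\item If $F\in\cC_\M^*$ is not universal and does not have exactly two light terms, then
$$
t(F)\leq\M\exp\big(\sqrt{\log\M}\,(\log\log\M)^{21}\big).
$$
\item There is a non-universal sum $F$ with $\M/4\leq m_i-2\leq\M$ for all $i$ and
$$
t(F)\geq\M\exp\big(\sqrt{\log\M}\,(\log\log\M)^{-C}\big).
$$
\end{enumerate}
Consequently, the constant $\Gamma^*_{\m,\M}$ of the sums in $\cC_\M^*$ with all $m_i\geq\m$ satisfies
$$
\Gamma_{\m,\M}^*=\M\exp\big((\log\M)^{1/2+o(1)}\big)\qquad\text{uniformly for }\exp(\sqrt{\log\M})+3\leq\m\leq\M/4.
$$
\end{theorem}

\begin{remark}
We expect Theorem \ref{thm:sharp}(1) to hold without the exception, but we have not proved this. The difficulty is visible in $P_3+P_3+\sum_{i<r}2^iP_{m_i}$, with $r\asymp\log\log\M$ and $m_i\asymp\M$, where one has to find a sum of two squares in a prescribed set with very few elements. Theorem \ref{thm:main} has no exception. The exponent $1/3$ there comes from the cost of computing modular square roots, and we do not claim that it is optimal.
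\end{remark}

Both upper bounds rest on the following inequality.

\begin{theorem}\label{thm:rank}
There is an absolute constant $r_0$ such that, if $r\geq r_0$ and $F\in\cC_\M^*$ is a non-universal sum with at least $r$ terms, then
$$
\log\frac{t(F)}{\M}\leq2\lceil\log_2r\rceil^{20}\left(r+\log a_r+\frac{\log\M}{r}\right).
$$
\end{theorem}

\begin{remark}
Theorem \ref{thm:rank}, the lower bounds, and Theorem \ref{thm:sharp}(1) for sums with at most one light term are effective. The other upper bounds are ineffective, like the main theorem of \cite{KY}.
\end{remark}

To prove Theorem \ref{thm:rank}, we start from a representation of a small integer and increase $\sum a_i(m_i-2)\binom{x_i}2$ while keeping $\sum a_ix_i$ fixed. The separation into two equations goes back to Cauchy and also underlies \cite{KP}. Here it has to be carried out for unrelated $m_i$, uniformly in the number of variables. For the lower bounds, we build a Boolean circuit into the coefficients $a_i$.

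Section \ref{sec:elem} shows that a large truant forces many small coefficients. Section \ref{sec:local} treats local densities, and Section \ref{sec:many} contains the lifting argument. Sums with three light terms are handled by modular forms in Section \ref{sec:three}. Section \ref{sec:lower} constructs sums with large truants, and Section \ref{sec:proofs} deduces the theorems. Implied constants are absolute unless a subscript says otherwise. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\ZZ$.

\section{Elementary Properties of Truants}\label{sec:elem}

Put $k_i\coloneqq m_i-2$ and $w_i\coloneqq a_ik_i$. With $k=m-2$, the definition of $P_m$ gives
\begin{gather}
P_m(x)\geq k\binom{|x|}2,\qquad P_m(x)\in\{0,1\}\ \text{ or }\ P_m(x)\geq k/2,\label{eq:size}\\
8kP_m(x)+(k-2)^2=(2kx-k+2)^2.\label{eq:square}
\end{gather}
The first lemma is a compactness version of \cite[Lemma 2.1]{KY}.

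\begin{lemma}\label{lem:compact}
For each $r$ there is a constant $C_r$ such that every non-universal sum with truant greater than $C_r$ has more than $r$ terms and satisfies $a_{r+1}\leq C_r$.
\end{lemma}
\begin{proof}
It suffices to bound the truants of non-universal sums with at most $r$ terms by some $C_r$. Indeed, a sum with a larger truant must use a later term to represent the truant of its first $r$ terms.

Suppose that a sequence of such sums has truants tending to infinity. Passing to a subsequence, we may assume that the number of terms is fixed and that each $a_i$ and $m_i$ is constant or tends to infinity. Let $A_i$ be $a_iP_{m_i}(\ZZ)$ if $a_i$ and $m_i$ are both constant, $\{0,a_i\}$ if only $a_i$ is constant, and $\{0\}$ otherwise. A fixed $n\geq0$ is represented by all late members of the sequence, so $n\in\sum_iA_i$ by \eqref{eq:size}. But every member represents all of $\sum_iA_i$, so every member is universal. This is a contradiction.
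\end{proof}

\begin{lemma}\label{lem:count}
Let $F$ be a non-universal sum.
\begin{enumerate}
\item If $t(F)>4^{r+2}$ and at most one term has weight at most $2\cdot4^{r+2}$, then at least $r$ terms have $a_i\leq4^{r+2}$.
\item Let $V$ be sufficiently large. If $t(F)>V$ and at most two terms have weight at most $V$, then at least $\lfloor\frac1{10}\log\log V\rfloor$ terms have $a_i\leq V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $n=4^{r+2}$. By \eqref{eq:size}, every term takes at most $4\sqrt n$ values in $[0,n]$, and a term of weight greater than $2n$ takes there no values other than $0$ and $a_i$. If the claim failed, $F$ would take at most $2^r\cdot4\sqrt n=n$ of the $n+1$ values $0,\ldots,n$.

(2) Put $r=\lfloor\frac1{10}\log\log V\rfloor$ and suppose that the claim fails. By (1), two terms have weight at most $2\cdot4^{r+2}$. Number them $1,2$, call their sum $G$, and put $\Delta=w_1w_2$, so that $4\Delta\leq\log V$. The other terms have weight greater than $V$. Hence there is a set $B$ with $|B|\leq2^r$ such that every integer in $[0,V/2]$ lies in $G(\ZZ^2)+B$.

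By \eqref{eq:square}, there is an integer $\rho$ such that all values of $8k_1k_2G+\rho$ have the form $a_1k_2z_1^2+a_2k_1z_2^2$. Such a number is never exactly divisible by a prime $p\equiv-1\pmod{4\Delta}$, because $-\Delta$ is a non-residue modulo $p$. The Siegel--Walfisz theorem provides distinct such primes $p_b\leq\exp(\sqrt{\log V})$ for $b\in B$. Since $\prod p_b^2\leq V/2$, some integer $n\in[0,V/2]$ satisfies $8k_1k_2(n-b)+\rho\equiv p_b\pmod{p_b^2}$ for all $b\in B$. Then $n\notin G(\ZZ^2)+B$, a contradiction.
\end{proof}

\section{A Lower Bound on Local Densities}\label{sec:local}

Let $\cA$ be a free abelian group of finite rank. By a character we mean a homomorphism to $\RR/\ZZ$. A \textit{quadratic map} $f\colon\ZZ\to\cA$ is a map $f(h)=\binom h2\bp+h\bq$ with $\bp,\bq\in\cA$. Its values generate $\langle\bp,\bq\rangle$. For a character $\chi$ of finite order, let $S_f(\chi)$ be the mean of $e(\chi(f(h)))$ over a period.

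\begin{lemma}\label{lem:gauss}
If the restriction of $\chi$ to $\langle\bp,\bq\rangle$ has order $q$, then $|S_f(\chi)|\leq q^{-1/4}$.
\end{lemma}
\begin{proof}
Write $\chi(f(h))=g(h)/q$ with $g(h)=u\binom h2+vh$ and $\gcd(u,v,q)=1$, and put $d=\gcd(u,q)$. Differencing gives $|S_f(\chi)|^2\leq d/q$. The shift $h\mapsto h+q/d$ shows that $S_f(\chi)=0$ unless $q\mid g(q/d)$. This condition implies $d\mid2v$, hence $d\mid2$, and it excludes $d=q=2$. In the remaining cases $d/q\leq q^{-1/2}$.
\end{proof}

From now on $\lambda_0$ is a sufficiently large absolute integer. The next proof adapts the $p$-normalization of Davenport and Lewis \cite{DL}. It finds disjoint generating sets by random sampling, in the spirit of Karger \cite{Kg}.

\begin{proposition}\label{prop:local}
Let $\lambda\geq\lambda_0$ be an integer, and let $f_i\colon\ZZ\to\cA$, $i\in I$, be quadratic maps, where $|I|\leq2^\lambda$. Suppose that $I$ is partitioned into $\lambda^4$ non-empty blocks, that the values of the maps in each block generate a subgroup of finite index, and that the product of these indices divides $Q\geq1$. Put $S=\prod_iS_{f_i}$. For every $\bz\in Q\cA$, the series
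$$
\mathfrak S(\bz)\coloneqq\sum_{\chi\text{ of finite order}}S(\chi)e(-\chi(\bz))
$$
converges absolutely and is at least $1/(2Q)$. Moreover, $\sum_if_i(h_i)\equiv\bz\pmod{q\cA}$ is soluble for every $q\geq1$.
\end{proposition}
\begin{proof}
Fix a prime $p$, and let the $h_i\in\ZZ_p$ be independent and uniformly distributed. Suppose first that the maps take values in a free $\ZZ_p$-module $\cH$, and that each of $\lambda^2$ disjoint sets $J\subseteq I$ generates $\cH$. A character of $\cH$ is then determined by its restrictions to the modules $\langle\bp_i,\bq_i\rangle$ with $i\in J$. H\"older's inequality and Lemma \ref{lem:gauss} give
\begin{equation}\label{eq:holder}
\sum_{\chi}|S(\chi)|\leq\max_J\sum_\chi\prod_{i\in J}|S_{f_i}(\chi)|^{\lambda^2}\leq\Big(1+\sum_{j\geq1}p^{2j-j\lambda^2/4}\Big)^{2^\lambda}\leq1+p^{-2},
\end{equation}
where $\chi$ runs over the characters of $\cH$ of $p$-power order. So $\sum f_i(h_i)$ has a continuous density on $\cH$, with respect to Haar probability measure, and this density is at least $1-p^{-2}$.

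For $p\nmid Q$ this applies with $\cH=\cA_p\coloneqq\cA\otimes\ZZ_p$. For $p\mid Q$, \eqref{eq:holder} holds on $\cA_p$ with an extra factor $Q$. By the Chinese remainder theorem, $\mathfrak S$ therefore converges absolutely and equals $\prod_p\sigma_p$, where $\sigma_p$ is the continuous density of $\sum f_i(h_i)$ on $\cA_p$. Both assertions follow once we show that $\sigma_p(\bz)\geq p^{-\nu}(1-p^{-2})$, where $\nu=\ord_pQ$.

For $\bn\in\ZZ_{\geq0}^I$, let $\cH_\bn\subseteq\cA_p$ be the submodule generated by the values $f_i(p^{n_i}h)$. Let $p^{\iota(\bn)}$ be its index, and put $|\bn|=\sum n_i$. The identity
$$
f(ch)=\binom h2c^2\bp+h\left(\binom c2\bp+c\bq\right)
$$
shows that the values $f(p^nh)$ generate a submodule of $\langle\bp,\bq\rangle$ of index at most $p^{3n}$, which lies in $p\langle\bp,\bq\rangle$ when $n=2$. Applying the index bound in each block and summing over the blocks, we get $\lambda^4\iota(\bn)\leq\nu+3|\bn|$. Hence
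$$
\tfrac16\lambda^4\iota(\bn)-|\bn|\leq\tfrac16\nu-\tfrac12|\bn|.
$$
Choose $\bn$ to maximize the left side. The maximum is non-negative, so $|\bn|\leq\nu/3$ and $\iota(\bn)\leq\nu$. In particular $\bz\in\cH\coloneqq\cH_\bn$.

Consider a subspace of $\cH/p\cH$ of codimension $c$, and let $E$ be the set of $i$ for which some $f_i(p^{n_i}h)$ lies outside it. Increasing $n_i$ by $2$ for all $i\in E$ increases $\iota$ by at least $c$. By maximality, $|E|\geq\lambda^4c/12$.

Now list $I$ in random order. By the last inequality, each new index multiplies the expected codimension of the span in $\cH/p\cH$ by at most $1-\lambda^4/(12|I|)$. The rank of $\cH$ is at most $2|I|$. So a random set of $\lfloor|I|/\lambda^2\rfloor$ indices fails to generate $\cH$ with probability at most $2^{\lambda+1}e^{-\lambda^2/24}<\lambda^{-2}$. Thus there are $\lambda^2$ disjoint generating sets, and the first paragraph applies to the maps $h\mapsto f_i(p^{n_i}h)$. Since $p^{n_i}\mid h_i$ for all $i$ with probability $p^{-|\bn|}$, we obtain $\sigma_p(\bz)\geq p^{-|\bn|}(1-p^{-2})$.
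\end{proof}

\section{Representations by Sums with Many Terms}\label{sec:many}

This section proves the following result.

\begin{proposition}\label{prop:lift}
Let $\lambda\geq\lambda_0$, $s\leq2^\lambda$ and $N$ be positive integers, and let $W,Y\geq1$ be real numbers with
\begin{equation}\label{eq:hyp}
\log Y\geq s\lambda^2,\qquad N=WY^{\lambda^5}\leq Y^{s/\lambda^7}.
\end{equation}
Suppose that a sum $F$ has $s$ terms with $a_i\leq Y$ and $W\leq w_i\leq WY$. If $F$ represents every non-negative integer less than $N$, then it represents $N$.
\end{proposition}

Index these terms by $[s]=\{1,\ldots,s\}$ and put $Z\coloneqq Y^{\lambda^4}$, so that $N=WZ^\lambda$. By \eqref{eq:hyp} we have $s\geq\lambda^{12}$, and every factor $s^{O(s)}$ is at most $Y$.

\subsection{Balancing Progressions}

We first restrict the variables so that each of many disjoint blocks generates almost as large a progression as all blocks together. We write $n\cP$ for the $n$-fold sumset of $\cP$. The first lemma uses Ruzsa's disjoint-translates argument (see \cite[Section 2.4]{TV}).

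\begin{lemma}\label{lem:cover}
Let $\cP=-\cP$ be a finite set of integers containing $0$. Let $v,\kappa$ be positive integers and let $U\geq\kappa$. Suppose that $|\cP+\{vu:u\in\ZZ,\ |u|\leq U\}|\leq\kappa|\cP|$. Then there is a positive integer $c\leq\kappa$ such that $vu\in8\kappa\cP$ for all multiples $u$ of $c$ with $|u|\leq U$.
\end{lemma}
\begin{proof}
We may assume that $U\in\ZZ$. Let $E=\{u\in\ZZ:|u|\leq2U,\ vu\in2\cP\}$. Among any $\kappa+1$ integers $u$ in an interval of length $2U$, two differ by an element of $E$, since the translates $\cP+vu$ cannot be disjoint. In particular $1\leq c\coloneqq\gcd E\leq\kappa$.

Join two integers in $[-2U,2U]$ if their difference lies in $E$. A multiple $u$ of $c$ with $|u|\leq U$ is a sum of elements of $E$, and these can be ordered so that all partial sums lie in $[-2U,2U]$. So there is a path from $0$ to $u$. Alternate vertices of a shortest path are pairwise non-adjacent, so there are at most $2\kappa$ of them. Hence that path has at most $4\kappa$ edges.
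\end{proof}

\begin{lemma}\label{lem:balance}
There are a set $I\subseteq[s]$, a partition of $I$ into $\lambda^4$ non-empty blocks, and positive integers $b_i,U_i$ with $b_i^2\leq Y$ and $Z^2\leq U_i\leq Z^3$, such that the sets $\cP(J)\coloneqq\{\sum_{i\in J}b_i^2w_iu_i:u_i\in\ZZ,\ |u_i|\leq U_i\}$ satisfy
\begin{equation}\label{eq:balance}
\prod_{\text{blocks }J}\frac{|\cP(I)|}{|\cP(J)|}\leq Z.
\end{equation}
\end{lemma}
\begin{proof}
In a \textit{state}, each $i\in[s]$ is either deleted, at cost $\log Y$, or carries positive integers $b_i,r_i$ with $b_i^2\leq r_i\leq Y$, at cost $\log r_i$. For $0\leq j\leq\lambda$ put
$$
A_{j,i}=\{b_i^2w_iu:u\in\ZZ,\ |u|\leq Z^2Y^{j+1}/r_i\},
$$
or $A_{j,i}=\{0\}$ if $i$ is deleted. Let $\cP_j(J)=\sum_{i\in J}A_{j,i}$ and $\phi_j(J)=\log|\cP_j(J)|$, so that $0\leq\phi_j(J)\leq\log N$. With $K=12\lambda^5$, choose a state minimizing
$$
K\sum_{j=0}^\lambda\phi_j([s])+\text{total cost}.
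$$
The state with all $b_i=r_i=1$ shows that the minimum is at most $K(\lambda+1)\log N<s\log Y$. So not every index is deleted.

Fix $J\subseteq[s]$ and $j<\lambda$. We modify the state at each undeleted $i\notin J$. Let $\kappa=\kappa_i$ be the ceiling of $|\cP_j(J\cup\{i\})|/|\cP_j(J)|$. If $r_i\kappa^3>Y$, delete $i$. Otherwise apply Lemma \ref{lem:cover} with $\cP=\cP_j(J)$, $v=b_i^2w_i$ and $U=Z^2Y^{j+1}/r_i$, and replace $(b_i,r_i)$ by $(cb_i,\kappa^3r_i)$. In both cases the cost rises by at most $3\log\kappa_i$, and each of the sets $A_{0,i},\ldots,A_{\lambda,i}$ is replaced by a subset.

In the second case, an element of the new $A_{j+1,i}$ is $vu$ with $c\mid u$ and $|u|\leq UY/\kappa$. Such a $u$ is a sum of at most $3Y/\kappa$ multiples of $c$ in $[-U,U]$. So $vu$ is a sum of at most $24Y$ elements of $\cP_j(J)$, and it lies in $48\cP_{j+1}(J)$. The new set $\cP_{j+1}([s])$ is thus contained in $48s\cP_{j+1}(J)$, which is covered by $(48s)^s$ translates of $\cP_{j+1}(J)$. Minimality now gives
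$$
\phi_{j+1}([s])-\phi_{j+1}(J)\leq\frac3K\sum_{i\notin J}\big(\phi_j(J\cup\{i\})-\phi_j(J)\big)+s\lambda.
$$

Let $\delta_j(n)$ be the mean of $\phi_j([s])-\phi_j(J)$ over the sets $J$ of size $n$. It is non-negative and non-increasing in $n$. Averaging the last inequality, we find
$$
\delta_{j+1}(n)\leq\frac{3s}K\big(\delta_j(n)-\delta_j(n+1)\big)+s\lambda.
$$
Put $n_0=\lfloor s/\lambda^5\rfloor\geq6s/K$ and sum over $jn_0\leq n<(j+1)n_0$. This gives $\delta_{j+1}((j+1)n_0)\leq\frac12\delta_j(jn_0)+s\lambda$, and therefore
$$
\delta_\lambda(\lambda n_0)\leq2^{-\lambda}\log N+2s\lambda\leq\log Y.
$$
Partition $[s]$ at random into $\lambda^4$ sets of prescribed sizes at least $\lambda n_0$. For some outcome, the sum of $\phi_\lambda([s])-\phi_\lambda(J)$ over the parts is at most $\lambda^4\log Y=\log Z$. Remove the deleted indices and take $U_i=\lfloor Z^2Y^{\lambda+1}/r_i\rfloor$. Then \eqref{eq:balance} holds, and no block is empty because $|\cP(I)|>Z$.
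\end{proof}

\subsection{The Lattice of Short Relations}

Fix the data of Lemma \ref{lem:balance}, and put $v_i=b_i^2w_i$ and $\Pi=|\cP(I)|$. A \textit{short relation} is a vector $u\in\ZZ^I$ with $|u_i|\leq2U_i$ and $\sum v_iu_i=0$. Let $\Lambda$ consist of the integer points in the real span of the short relations, and put $\cG=\ZZ^I/\Lambda$. This is a free abelian group of some rank $d\geq1$, generated by the images $\be_i$ of the unit vectors. It carries a linear form $\omega$ with $\omega(\be_i)=v_i$.

Normalize volume on $\cG\otimes\RR$ so that $\cG$ has covolume $1$. Put $\cZ=\{\sum u_i\be_i:u_i\in\RR,\ |u_i|\leq U_i\}$, and let $\cG(J)$ be generated by the $\be_i$ with $i\in J$.

\begin{lemma}\label{lem:lattice}
The following hold.
\begin{enumerate}
\item The product of the indices $[\cG:\cG(J)]$ over all blocks $J$ is at most $Z$.
\item We have $\vol\cZ\leq Z\Pi$.
\item For a block $J$ and $X\geq1$, the number of $u\in\ZZ^J$ with $|u_i|\leq16XU_i$ and $\sum u_i\be_i=0$ is at most $Z^2X^{-d}\Pi^{-1}\prod_{i\in J}(XU_i)$.
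\end{enumerate}
\end{lemma}
\begin{proof}
Let $\widetilde\cP(J)=\{\sum_{i\in J}u_i\be_i:u_i\in\ZZ,\ |u_i|\leq U_i\}$. By the definition of $\Lambda$, the form $\omega$ maps this set bijectively onto $\cP(J)$.

(1) The $\be_i$ with $i\notin J$ generate $\cG/\cG(J)$, and $U_i\geq Z^2$. So $\widetilde\cP(I\setminus J)$ meets at least $\min([\cG:\cG(J)],Z^2)$ cosets of $\cG(J)$. This minimum is therefore at most $\Pi/|\cP(J)|$, and \eqref{eq:balance} gives the claim.

(2) A point of $\cG\cap\cZ$ has an integral preimage and a real preimage with $|u_i|\leq U_i$. They differ by a real combination of at most $s$ short relations. Rounding its coefficients gives an integral preimage with $|u_i|\leq3sU_i$. Hence $|\cG\cap\cZ|\leq(3s)^s\Pi$. Some translate of $\frac12\cZ$ contains at least $2^{-d}\vol\cZ$ points of $\cG$, and their differences lie in $\cZ$. So $\vol\cZ\leq(6s)^s\Pi$.

(3) By (1), the vectors $U_i\be_i$ with $i\in J$ span $\cG\otimes\RR$. Choose $d$ of them, indexed by $J'$, with largest determinant in absolute value. By Cramer's rule, the points of $\widetilde\cP(J)$ have coordinates in $[-s,s]$ in this basis. So the translates of $\widetilde\cP(J)$ by $3s\sum_{i\in J'}n_iU_i\be_i$, with integers $0\leq n_i<X$, are disjoint. This produces at least $X^d\Pi/Z$ vectors in $\ZZ^J$ with $|u_i|\leq4sXU_i$ and with distinct images in $\cG$. Their sums with the vectors to be counted are all distinct, and they lie in a box with at most $(41s)^s\prod(XU_i)$ integer points.
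\end{proof}

\subsection{An Asymptotic Formula}

Let $x_i$, $i\in I$, be integers with $|x_i|\leq Z^4$. Put
$$
g_i=\gcd(b_i,2x_i-1),\qquad c_i=\frac{2b_i^2}{g_i},\qquad\alpha_i=\frac{2b_i^2}{g_i^2},\qquad\beta_i=\frac{2x_i-1}{g_i}.
$$
Then $\alpha_i$ is even, $\gcd(\alpha_i,\beta_i)=1$, and
\begin{equation}\label{eq:shift}
a_iP_{m_i}(x_i+c_ih)-a_iP_{m_i}(x_i)=v_i(\alpha_ih^2+\beta_ih)+a_ic_ih.
\end{equation}
Accordingly, we define quadratic maps to $\cA\coloneqq\cG\times\ZZ$ by
$$
f_i(h)=\big((\alpha_ih^2+\beta_ih)\be_i,\ a_ic_ih\big).
$$
They have $\bp_i=(2\alpha_i\be_i,0)$ and $\bq_i=((\alpha_i+\beta_i)\be_i,a_ic_i)$, and
\begin{equation}\label{eq:gen}
\gcd(2\alpha_i,\alpha_i+\beta_i)=1,\qquad2\alpha_i\bq_i-(\alpha_i+\beta_i)\bp_i=(0,8a_ib_i^4/g_i^3).
\end{equation}
So the index of the subgroup of $\cA$ generated by a block $J$ divides $8a_ib_i^4[\cG:\cG(J)]$, where $i=\min J$. Let $Q$ be the product of these numbers over all blocks. Then $Q\leq Z^5$, the integer $Q$ does not depend on $x$, and Proposition \ref{prop:local} applies.

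Let the $\tau_i$ be independent and uniform on $[-1,1]$, and put $\rho_i=a_ib_i\sqrt{2U_i}$. The random vector
$$
\mathbf V=\sum_{i\in I}(U_i\tau_i^2\be_i,\ \rho_i\tau_i)\in\cA\otimes\RR
$$
also does not depend on $x$.

\begin{lemma}\label{lem:asymptotic}
The vector $\mathbf V$ has a continuous density $\mathfrak I$. Let $X\geq Z^{\lambda/2}$, and let the $h_i$ be independent and uniform on the integers with $|h_i|\leq H_i\coloneqq\sqrt{XU_i/\alpha_i}$. Suppose that $\bz\in\cG$ and $\bu\in\cG\otimes\RR$ satisfy $\bz-X\bu=\sum\varepsilon_i\be_i$ with $|\varepsilon_i|\leq Q$. Then
$$
\left|X^{d+\frac12}\Pr\Big(\sum_{i\in I}f_i(h_i)=(\bz,0)\Big)-\mathfrak S(\bz,0)\,\mathfrak I(\bu,0)\right|\leq\frac{1}{Z^{20}\Pi}.
$$
\end{lemma}
\begin{proof}
Let $\varphi_i(\chi)$ be the mean of $e(\chi(f_i(h_i)))$, and put $\Phi=\prod\varphi_i$. The probability in question is the integral of $\Phi(\chi)e(-\chi(\bz,0))$ over the character group of $\cA$.

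\textit{Step 1: a mean value.} The system $\sum_{\nu=1}^8(-1)^\nu n_\nu=u'$, $\sum_{\nu=1}^8(-1)^\nu n_\nu^2=u''$ has $O(H^5)$ solutions with $|n_\nu|\leq H$. Indeed, by orthogonality the count is largest for $u'=u''=0$. In that case translation invariance reduces it to $O(H)$ times the number of zeros of size $O(H)$ of a fixed non-degenerate form in six variables, which is $O(H^4)$ (see \cite{HB}).

For a block $J$, the integral $\int\prod_{i\in J}|\varphi_i|^8$ is therefore the probability that
$$
\sum_{i\in J}u_i\be_i=0,\qquad\sum_{i\in J}a_ic_iu_i'=0,\qquad\text{where }u_i=\alpha_iu_i''+\beta_iu_i',
$$
for independent pairs $(u_i',u_i'')$ taking each value with probability $O(H_i^{-3})$. Here $|u_i|\leq16XU_i$, so Lemma \ref{lem:lattice}(3) counts the possible vectors $(u_i)$. Given $u_i$, the class of $u_i'$ modulo $\alpha_i$ is determined, which leaves $O(H_i/\alpha_i)$ pairs. The second equation determines one of the $u_i'$, which saves a factor $H_i/\alpha_i\geq\sqrt X$. As $XU_i=\alpha_iH_i^2$, the integral is at most $Z^3X^{-d-1/2}\Pi^{-1}$. H\"older's inequality with sixteen blocks gives
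\begin{equation}\label{eq:mean}
X^{d+\frac12}\int|\Phi|^{1/2}\leq Z^3/\Pi.
\end{equation}

\textit{Step 2: the major arcs.} For a real linear form $\gamma$ on $\cA\otimes\RR$, let $|\gamma|$ be the largest of the numbers $|\gamma(\be_i,0)|$ and $|\gamma(0,1)|$. Put $\gamma_X(\mathbf g,n)=\gamma(\mathbf g/X,n/\sqrt X)$, and let $\Psi(\gamma)$ be the mean of $e(\gamma(\mathbf V))$. Let $\Omega$ be the set of pairs $(\chi_0,\gamma)$ with $\chi_0$ a character of finite order, equipped with the product of counting measure and the dual Lebesgue measure. Let $\Omega(R)$ be the part where $\chi_0$ has order at most $R$ and $|\gamma|\leq R$.

If $\sqrt X>2R^3$, the map $(\chi_0,\gamma)\mapsto\chi_0+\gamma_X$ is injective on $\Omega(R)$ and multiplies measure by $X^{-d-1/2}$. Split $h_i$ into classes modulo twice the order of $\chi_0$ and replace each sum by an integral. Since $a_ic_iH_i=\rho_i\sqrt X$, we obtain
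\begin{equation}\label{eq:major}
\Phi(\chi_0+\gamma_X)=S(\chi_0)\Psi(\gamma)+O\big((RZ)^{O(1)}X^{-1/2}\big)\qquad\text{on }\Omega(R).
\end{equation}
Letting $X\to\infty$ and then $R\to\infty$, we deduce from \eqref{eq:mean} that
\begin{equation}\label{eq:model}
\int_\Omega|S\Psi|^{1/2}\leq Z^3/\Pi.
\end{equation}
In particular $\Psi$ is integrable, so $\mathbf V$ has a continuous density.

\textit{Step 3: the minor arcs.} Put $\eta=Z^{-50}$. We claim that there is $R=Z^{O(1)}$, independent of $X$, such that every $\chi$ with $|\Phi(\chi)|\geq\eta$ lies in the image of $\Omega(R)$. We use Weyl's inequality in the following form \cite[Proposition 4.3]{GT}. If the mean of $e(\theta_2\binom h2+\theta_1h)$ over $|h|\leq H$ has modulus $\delta>0$, then some positive integer $q\leq(2/\delta)^{O(1)}$ satisfies $\|q\theta_j\|\leq(2/\delta)^{O(1)}H^{-j}$ for $j=1,2$.

Apply this to each $\varphi_i$ and multiply the resulting integers. Their product $q$ is at most $(2^s/\eta)^{O(1)}\leq Z^{O(1)}$, and
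$$
\|q\chi(\bp_i)\|\leq Z^{O(1)}X^{-1},\qquad\|q\chi(\bq_i)\|\leq Z^{O(1)}X^{-1/2}\qquad(i\in I).
$$
Multiply $q$ by $8a_ib_i^4$ for one $i$. Then \eqref{eq:gen} shows that first $\|q\chi(0,1)\|$, and then every $\|q\chi(\be_i,0)\|$, is at most $Z^{O(1)}X^{-1/2}$. This is less than $1/(4\alpha_i)$, so in fact
$$
\|q\chi(\be_i,0)\|=\|q\chi(\bp_i)\|/(2\alpha_i)\leq Z^{O(1)}X^{-1}.
$$
Let $\vartheta_i$ and $\vartheta$ be the real representatives of $q\chi(\be_i,0)$ and $q\chi(0,1)$ nearest to $0$. For a short relation $u$, the number $\sum u_i\vartheta_i$ is an integer of modulus less than $1$, so it vanishes. Hence there is a linear form $\gamma$ with $\gamma(\be_i,0)=X\vartheta_i/q$ and $\gamma(0,1)=\sqrt X\vartheta/q$. The order of $\chi-\gamma_X$ divides $q$, and the claim follows. Letting $X\to\infty$ and using Step 2 with arbitrarily large radii, we also get $|S\Psi|\leq\eta$ outside $\Omega(R)$.

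\textit{Step 4: comparison.} Put
$$
A(\chi)=\Phi(\chi)e(-\chi(\bz,0)),\qquad A'(\chi_0,\gamma)=S(\chi_0)\Psi(\gamma)e(-\chi_0(\bz,0)-\gamma(\bu,0)).
$$
Then $\int_\Omega A'=\mathfrak S(\bz,0)\mathfrak I(\bu,0)$. Identify $\Omega(R)$ with its image. Because $\lambda$ is large, \eqref{eq:major} gives $|A-A'|\leq\eta$ there, and hence $|A-A'|\leq\eta^{1/2}(|A|^{1/2}+|A'|^{1/2})$. Outside it, Step 3 gives $|A|\leq\eta^{1/2}|A|^{1/2}$ and $|A'|\leq\eta^{1/2}|A'|^{1/2}$. By \eqref{eq:mean} and \eqref{eq:model}, the total error is at most $2\eta^{1/2}Z^3/\Pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
The density of $\sum\rho_i\tau_i$ is symmetric and unimodal, so its value at $0$ is at least $1/(2\sum\rho_i)>Z^{-2}$. This value is $\int\mathfrak I(\bu,0)\,d\bu$. By Lemma \ref{lem:lattice}(2), there is a non-zero $\bu=\sum u_i\be_i$ with $0\leq u_i\leq U_i$ and $\mathfrak I(\bu,0)\geq Z^{-3}\Pi^{-1}$. We have $0<\omega(\bu)\leq WZ^4$. Put
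$$
X=\frac N{\omega(\bu)}\geq Z^{\lambda-4},\qquad\bz=Q\sum_{i\in I}\left\lfloor\frac{Xu_i}Q\right\rfloor\be_i,\qquad n=N-\omega(\bz).
$$
None of these choices involves $x$. Since $0\leq n\leq Q\sum v_i\leq WZ^6<N$, we may now choose $x$ with $F(x)=n$. By \eqref{eq:size} and $w_i\geq W$, we have $|x_i|\leq Z^4$ for $i\in I$.

Proposition \ref{prop:local} gives $\mathfrak S(\bz,0)\geq\frac12Z^{-5}$. By Lemma \ref{lem:asymptotic}, the equation $\sum f_i(h_i)=(\bz,0)$ has an integer solution. Replacing $x_i$ by $x_i+c_ih_i$ for $i\in I$ increases $F(x)$ by $\omega(\bz)=N-n$, by \eqref{eq:shift}.
\end{proof}

\section{Sums with Three Terms of Small Weight}\label{sec:three}

The next lemma follows the method of Duke and Schulze-Pillot \cite{DS}. We need the following consequence of Waibel's uniform version \cite[Theorem 1]{Wa} of the Iwaniec--Duke bound. Let $f$ be a cusp form of weight $3/2$ on $\Gamma_0(\cN)$, with any character, of Petersson norm $1$ and orthogonal to the unary theta functions. Then its Fourier coefficients satisfy
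\begin{equation}\label{eq:waibel}
a_f(n)\ll_\varepsilon\big(\cN\gcd(n,\cN^\infty)\big)^{O(1)}n^{13/28+\varepsilon}.
\end{equation}

\begin{lemma}\label{lem:ternary}
There is an absolute constant $C$ with the following property. Let $V$ be sufficiently large, let $G$ be a sum of three terms of weight at most $V$, let $Q\leq V$ be a positive integer, and let $x\in\ZZ^3$. Then there are $y\equiv x\pmod{2Q}$ and a positive integer $q\leq V^C$ such that $G$ represents every $n\geq V^C$ with $n\equiv G(y)\pmod q$.
\end{lemma}
\begin{proof}
Put $K=k_1k_2k_3$. By \eqref{eq:square}, there is an integer $\rho\geq0$ with
$$
8KG(y)+\rho=\sum_{i=1}^3\frac{a_iK}{k_i}z_i^2,\qquad z_i=2k_iy_i-k_i+2.
$$
The theta series of this shifted lattice has weight $3/2$ on $\Gamma_1(\cN)$, where $\cN=16(w_1w_2w_3)^3$ \cite[Proposition 2.1]{Sh1}. Take a prime $\ell\leq Q\cN+1$ not dividing $Q\cN$. A unimodular ternary form over $\ZZ_\ell$ represents every element of $\ZZ_\ell$. So there is $y\equiv x\pmod{2Q}$, with $0\leq y_i<2Q\ell^2$, such that $\ell$ exactly divides $\mathfrak n_0\coloneqq8KG(y)+\rho$.

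Put $q=(\cN\mathfrak n_0)^3$. Let $n\equiv G(y)\pmod q$ be positive, and put $\mathfrak n=8Kn+\rho$. Then $\ell$ exactly divides $\mathfrak n$, and $\gcd(\mathfrak n,\cN^\infty)\leq\mathfrak n_0$.

We estimate the Eisenstein coefficient at $\mathfrak n$ by Siegel's product formula for shifted lattices \cite[(1.15)]{Sh2}. For $p\mid\cN$, one of the partial derivatives $4a_iKz_i$ at $y$ has $p$-adic order at most $\ord_p(\cN\mathfrak n_0)$. By Hensel's lemma, the local densities at these primes have product at least $q^{-O(1)}$. For $p\nmid\cN$, the density is $1+\left(\frac{-a_1a_2a_3\mathfrak n}p\right)p^{-1}$ if $p\nmid\mathfrak n$, and is at least $1-p^{-1}$ in any case \cite{Si}. Siegel's lower bound for $L(1,\chi)$ shows that the Eisenstein coefficient is $\gg_\varepsilon V^{-O(1)}\mathfrak n^{1/2-\varepsilon}$.

The cuspidal part $f$ has Petersson norm at most $\cN^{O(1)}$, by a crude form of Blomer's argument \cite{Bl}. Indeed, the Eisenstein part is the average of the theta series in the genus, so $|f(\tau)|\ll1+(\operatorname{Im}\tau)^{-3/2}$. The cosets of $\Gamma(\cN)$ in $\mathrm{SL}_2(\ZZ)$ have representatives with entries at most $\cN^{O(1)}$. The transform of $f$ by each representative is then at most $\cN^{O(1)}$ on a period of the line $\operatorname{Im}\tau=1/2$, and its Fourier expansion bounds its integral over the standard fundamental domain.

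The unary theta functions of level $\cN$ are supported on integers $tj^2$ with $t\mid\cN$, and $\mathfrak n$ is not of this form. Decomposing $f$ by characters and using \eqref{eq:waibel}, we find $a_f(\mathfrak n)\ll_\varepsilon V^{O(1)}\mathfrak n^{13/28+\varepsilon}$. So the Eisenstein coefficient dominates once $n\geq V^C$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $V$ be sufficiently large. If $F\in\cC_\M^*$ is not universal and has at least three terms of weight at most $V$, then $t(F)\leq\M V^{O(1)}$.
\end{proposition}
\begin{proof}
Write $F=G+F'$, where $G$ consists of three such terms, and put $N=t(F)$. By Lemma \ref{lem:compact}, either $N\ll1$, or $F'$ has $\lambda_0^4$ terms with $a_i\ll1$. In the latter case, index these terms by $I$ and put $Q=\prod_{i\in I}a_i\ll1$. We may assume that $N\geq Q$. The least non-negative residue of $N$ modulo $Q$ is then represented, say as $G(x)+F'(x')$.

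Take $y$ and $q$ from Lemma \ref{lem:ternary}. Then $N-G(y)-F'(x')\in Q\ZZ$. For $i\in I$, the values of the quadratic map $h\mapsto a_iP_{m_i}(x_i'+h)-a_iP_{m_i}(x_i')$ generate $a_i\ZZ$. Apply Proposition \ref{prop:local} with $\cA=\ZZ$ and blocks of size one. It shows that we can replace the $x_i'$ with $i\in I$ by integers in $[0,2q)$ to obtain a vector $y'$ with $N-F'(y')\equiv G(y)\pmod q$. Here $F'(y')\ll\M q^2$. Since $G$ does not represent $N-F'(y')$, this number is less than $V^C$.
\end{proof}

\section{Sums with Large Truants}\label{sec:lower}

The value $\binom x2=(y^2-1)/8$ determines $y=|2x-1|$. We first show that such data determine a residue class that $\sum2^ix_i$ avoids. For a vector $y=(y_0,y_1,\ldots)$ of positive odd integers, not all equal to $1$, let $i_0$ be the least index with $y_{i_0}>1$, and put
$$
\psi(y)\coloneqq\sum_i2^i\,\frac{y_i-1}2-2^{i_0}\geq0.
$$
Appending entries equal to $1$ does not change $\psi(y)$.

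\begin{lemma}\label{lem:hole}
Let $x_0,\ldots,x_{s-1}$ be integers, not all in $\{0,1\}$. Put $y_i=|2x_i-1|$ and $g=2^s-1$. If $\sum2^i(y_i-1)<g$, then $\sum2^ix_i+\psi(y)\not\equiv0\pmod g$.
\end{lemma}
\begin{proof}
We have $x_i+(y_i-1)/2=\epsilon_iy_i$ with $\epsilon_i\in\{0,1\}$. The number $E(\epsilon)=\sum\epsilon_i2^iy_i$ lies in $[0,2g)$, so the congruence would force $E(\epsilon)=2^{i_0}$ or $E(\epsilon)=2^s+2^{i_0}-1$. The first is impossible, because the terms with $i<i_0$ add up to at most $2^{i_0}-1$ and every other non-zero term exceeds $2^{i_0}$. For the second, note that $E$ is injective modulo $2^s$ on $\{0,1\}^s$, since the $y_i$ are odd. It takes the value $2^{i_0}-1$, so it cannot also take the value $2^s+2^{i_0}-1$.
\end{proof}

We now make the other terms of a sum compute $\psi$. Encoding a computation in the digits of a subset sum problem is an idea from the theory of NP-completeness \cite{Kp}. Here the subset sums must in addition fill an interval.

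\begin{proposition}\label{prop:circuit}
Let $\ell,\mu\geq2$ and $h,h_0,\ldots,h_{\ell-1}$ be positive integers with $2^{\ell-3}h<2^\mu\leq2^{\ell-2}h$. For positive odd integers $y_0,\ldots,y_{\ell-1}$, put $W(y)=\sum_i2^ih_i(y_i^2-1)/8$. Suppose that a circuit with $n$ two-input NAND gates computes the binary digits of $\psi(y)$ from the $\mu$ binary digits of $2^\mu-W(y)$, whenever $1\leq W(y)\leq2^\mu$. For an integer $\kappa\geq4$, put
$$
L=3\cdot2^{\kappa-2}\cdot12^n(2^{\mu+\ell+2}-1).
$$
Then there is a non-universal sum $F$ with all $m_i-2\in\{Lh,Lh_0,\ldots,Lh_{\ell-1}\}$ and $t(F)>2^{\ell-4}Lh$.
\end{proposition}
\begin{proof}
Put $s=\mu+\ell+2$, $g=2^s-1$ and $B_j=3\cdot2^{\kappa-2}\cdot12^jg$ for $0\leq j\leq n$. Then $B_n=L$ and
\begin{equation}\label{eq:radix}
B_j=B_0+11\sum_{j'<j}B_{j'}.
\end{equation}
A \textit{position} is a pair $(j,\nu)$ with $0\leq j<n$ and $0\leq\nu<4$, or with $j=n$ and $0\leq\nu<\mu$. Number the gates $0,\ldots,n-1$ so that each reads only input digits and gates with higher numbers. Attach the $\nu$-th input digit to the position $(n,\nu)$ and the output of gate $j$ to the position $(j,1)$.

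Define $b_{j,\nu}$ as follows. Start with $2^\nu B_j$. Add $B_{j'}$ each time that gate $j'$ reads the bit attached to $(j,\nu)$. Add $2^i$ for each $i<s$ such that this bit is the $i$-th output digit. Thus
$$
0\leq b_{j,\nu}-2^\nu B_j\leq g+2\sum_{j'<j}B_{j'}.
$$
The coefficients of $F$ are
$$
2^i\ \ (0\leq i<s),\qquad2^\nu g\ \ (0\leq\nu<\kappa),\qquad b_{j,\nu}\ \ \text{in lexicographic order}.
$$
We take $m-2=Lh_i$ for the coefficient $2^i$ with $i<\ell$, and $m-2=Lh$ for all the others.

The coefficients preceding $b_{j,\nu}$ add up to at least $2^\kappa g+15\sum_{j'<j}B_{j'}+(2^\nu-1)B_j$, which is at least $b_{j,\nu}$ by \eqref{eq:radix}. So each coefficient in the list exceeds the sum of its predecessors by at most $1$. By induction (Brown's criterion \cite{Br}), every non-negative integer up to the sum of all coefficients is a subset sum. Hence $F$ represents all positive integers up to $2^{\mu-1}L>2^{\ell-4}Lh$. It remains to show that $F$ misses
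$$
N=2^\mu L+7\sum_{j<n}B_j+2^{\kappa-1}g<(2^\mu+1)L\leq2^{\ell-1}Lh.
$$

Suppose that $N$ is represented, and let $x_i$ be the variable with coefficient $2^i$. By \eqref{eq:size}, we have $|x_i|\leq2^\mu$ for $i<\ell$, and we may take all the other variables in $\{0,1\}$. Put $y_i=|2x_i-1|$, so that $\sum2^i(y_i-1)<g$. Let $D_{-1}$ be the integer whose binary digits are the variables of the coefficients $2^\nu g$, and define $D_j$ likewise from the coefficients $b_{j,\nu}$. Let $\epsilon_j,\epsilon_j'$ be the variables at the positions read by gate $j$. Let $\Theta\in[0,g]$ be the integer whose digits are the variables at the output positions. The representation reads $\Delta_{-1}+\sum_{j=0}^n\Delta_jB_j=0$, where
\begin{gather*}
\Delta_n=D_n+W(y)-2^\mu,\qquad\Delta_j=D_j+\epsilon_j+\epsilon_j'-7\quad(0\leq j<n),\\
\Delta_{-1}=\sum_{i<s}2^ix_i+\Theta+g(D_{-1}-2^{\kappa-1}).
\end{gather*}
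Here $|\Delta_j|\leq10$ for $0\leq j<n$, and $|\Delta_{-1}|\leq(3+2^{\kappa-1})g<B_0$. By \eqref{eq:radix}, all the $\Delta_j$ vanish.

From $\Delta_n=0$ we see that $1\leq W(y)\leq2^\mu$ and that the input positions hold the digits of $2^\mu-W(y)$. For $0\leq j<n$ we get $D_j=7-\epsilon_j-\epsilon_j'$, whose binary digit of weight $2$ is the NAND of $\epsilon_j$ and $\epsilon_j'$. So the variables describe a run of the circuit, and $\Theta=\psi(y)$. Now $\Delta_{-1}=0$ contradicts Lemma \ref{lem:hole}.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Put $N=t(F)$, $T=N/\M$ and $\lambda=\lceil\log_2r\rceil$. We may assume that $T\geq1$. We claim that
\begin{equation}\label{eq:claim}
\log T\leq\lambda^{20}D,\qquad\text{where }D=\max\left(r,\ \log a_r,\ \frac{\log N}r\right).
\end{equation}
Suppose not. The numbers $\log(N/w_i)$ with $i\leq r$ then lie in $[\frac12\log T,\log N]$, an interval whose endpoints have ratio at most $r$. It is covered by at most $\lambda^6$ intervals $[(1-\lambda^{-5})L,L]$ with $\frac12\log T\leq L\leq\log N$. One of them contains $\log(N/w_i)$ for $s\geq r/\lambda^6$ indices $i\leq r$.

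Put $W=Ne^{-L}$ and $Y=e^{L/\lambda^5}$. These $s$ terms have $W\leq w_i\leq WY$. The inequality $\log Y\geq\frac12\lambda^{15}D$ gives both $a_i\leq Y$ and \eqref{eq:hyp}. By Proposition \ref{prop:lift}, $F$ represents its truant, which is absurd. This proves \eqref{eq:claim}. The theorem follows because $\log N=\log T+\log\M$, and $\lambda^{20}\leq r/2$ for $r\geq r_0$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:sharp}]
Put $V=\exp(\sqrt{\log\M})$, and let $F\in\cC_\M^*$ be a non-universal sum with $t(F)>V$. If $F$ has at least three light terms, Proposition \ref{prop:three} gives $t(F)\leq\M V^{O(1)}$. If it has at most one, take $r=\lfloor\frac12\sqrt{\log\M}\rfloor$. Then $2\cdot4^{r+2}\leq V$, so $a_r\leq V$ by Lemma \ref{lem:count}(1). Theorem \ref{thm:rank} bounds $\log(t(F)/\M)$ by $O(\sqrt{\log\M}(\log\log\M)^{20})$. This proves Theorem \ref{thm:sharp}(1).

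If $F$ has exactly two light terms, Lemma \ref{lem:count}(2) gives $a_r\leq V$ for $r=\lfloor\frac1{20}\log\log\M\rfloor$. Theorem \ref{thm:rank} bounds $\log(t(F)/\M)$ by $O((\log r)^{20}r^{-1}\log\M)$. The three cases together give the upper bound in Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:main} and \ref{thm:sharp}]
Multiplication, division with remainder and integer square roots of $O(\ell)$-digit integers have Boolean circuits of size $\ell(\log\ell)^{O(1)}$. This follows from the fast algorithms in \cite{SS} and \cite[Chapter 1]{BZ} and the simulation of algorithms by circuits in \cite{PF}. If $y_0,\ldots,y_{\ell-1}$ have $O(\ell)$ digits each, then $\psi(y)$ can be computed from them with $O(\ell^2)$ gates. To apply Proposition \ref{prop:circuit}, it thus remains to recover $y$ from $W=W(y)$. Write $u_i=(y_i^2-1)/8$, and let $\ell$ be large.

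For Theorem \ref{thm:sharp}(2), take $h=2^{\ell^2}$, $h_i=h+2^{i\ell}$ and $2^\mu=2^{\ell-2}h$. If $W\leq2^\mu$, then $2^iu_i<2^\ell$, and so $2^iu_i$ is the $i$-th digit of $W$ in base $2^\ell$. We recover $y$ by $\ell$ square roots, which gives $n\leq\ell^2(\log\ell)^{O(1)}$. For a suitable absolute $C'$, the choice
$$
\ell=\big\lfloor\sqrt{\log\M}\,(\log\log\M)^{-C'}\big\rfloor
$$
therefore allows a $\kappa\geq4$ with $\M/4<Lh\leq\M/2$. The resulting sum has $\M/4\leq m_i-2\leq\M$ for all $i$, and its truant exceeds $2^{\ell-6}\M$. The last assertion of Theorem \ref{thm:sharp} follows, since the sums considered there have no light terms.

For Theorem \ref{thm:main}, take distinct primes $p_0,\ldots,p_{\ell-1}\equiv3\pmod4$ in $(2^{\ell+4},2^{\ell+5})$. Put $h=\prod p_i$ and $h_i=h/p_i$, and choose $\mu$ as Proposition \ref{prop:circuit} requires. If $W\leq2^\mu$, then $y_i^2\leq2^{\ell+1}p_i+1<p_i^2/4$. Moreover,
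$$
y_i^2\equiv1+8(2^ih_i)^{-1}W\pmod{p_i}.
$$
Raising the right side to the power $(p_i+1)/4$ gives $\pm y_i$ modulo $p_i$, and hence $y_i$. For each $i$, the reduction of $W$ and the exponentiation take $O(\ell)$ operations on $O(\ell)$-digit integers. So $n\leq\ell^3(\log\ell)^{O(1)}$. With $\ell=\lfloor(\log\M)^{1/3}(\log\log\M)^{-C'}\rfloor$, we can choose $\kappa\geq4$ such that $\M/2<Lh\leq\M$. Every $m_i-2$ divides $Lh$, so the resulting sum lies in $\cC_\M$, and its truant exceeds $2^{\ell-5}\M$. Finally, $\Gamma_\M\leq\Gamma_\M^*$ because $\cC_\M\subseteq\cC_\M^*$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bh} M. Bhargava, \textit{On the Conway--Schneeberger fifteen theorem}, Contemp. Math. 272 (2000), 27--37.
\bibitem{Bl} V. Blomer, \textit{Uniform bounds for Fourier coefficients of theta-series with arithmetic applications}, Acta Arith. 114 (2004), 1--21.
\bibitem{BK} W. Bosma and B. Kane, \textit{The triangular theorem of eight and representation by quadratic polynomials}, Proc. Amer. Math. Soc. 141 (2013), 1473--1486.
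\bibitem{BZ} R. P. Brent and P. Zimmermann, \textit{Modern Computer Arithmetic}, Cambridge Univ. Press, 2010.
\bibitem{Br} J. L. Brown, Jr., \textit{Note on complete sequences of integers}, Amer. Math. Monthly 68 (1961), 557--560.
\bibitem{DL} H. Davenport and D. J. Lewis, \textit{Simultaneous equations of additive type}, Philos. Trans. Roy. Soc. London Ser. A 264 (1969), 557--595.
\bibitem{DS} W. Duke and R. Schulze-Pillot, \textit{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. 99 (1990), 49--57.
\bibitem{GT} B. Green and T. Tao, \textit{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012), 465--540.
\bibitem{HB} D. R. Heath-Brown, \textit{A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. 481 (1996), 149--206.
\bibitem{Ju} J. Ju, \textit{Universal sums of generalized pentagonal numbers}, arXiv:1805.03434.
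\bibitem{KL} B. Kane and J. Liu, \textit{Universal sums of $m$-gonal numbers}, arXiv:1802.08374.
\bibitem{KY} B. Kane and Z. Yang, \textit{On finiteness theorems for sums of generalized polygonal numbers}, arXiv:2305.14670.
\bibitem{Kg} D. R. Karger, \textit{Random sampling and greedy sparsification for matroid optimization problems}, Math. Program. 82 (1998), 41--81.
\bibitem{Kp} R. M. Karp, \textit{Reducibility among combinatorial problems}, in Complexity of Computer Computations, Plenum, 1972, 85--103.
\bibitem{KP} B. M. Kim and D. Park, \textit{A finiteness theorem for universal $m$-gonal forms}, arXiv:2011.02650.
\bibitem{PF} N. Pippenger and M. J. Fischer, \textit{Relations among complexity measures}, J. ACM 26 (1979), 361--381.
\bibitem{SS} A. Sch\"onhage and V. Strassen, \textit{Schnelle Multiplikation gro{\ss}er Zahlen}, Computing 7 (1971), 281--292.
\bibitem{Sh1} G. Shimura, \textit{On modular forms of half integral weight}, Ann. of Math. 97 (1973), 440--481.
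\bibitem{Sh2} G. Shimura, \textit{Inhomogeneous quadratic forms and triangular numbers}, Amer. J. Math. 126 (2004), 191--214.
\bibitem{Si} C. L. Siegel, \textit{\"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. 36 (1935), 527--606.
\bibitem{TV} T. Tao and V. Vu, \textit{Additive Combinatorics}, Cambridge Univ. Press, 2006.
\bibitem{Wa} F. Waibel, \textit{Fourier coefficients of half-integral weight cusp forms and Waring's problem}, Ramanujan J. 47 (2018), 185--200; arXiv:1706.09320.
\bibitem{Ya} Z. Yang, \textit{Universal sums of triangular numbers and squares}, arXiv:2307.02118.
\end{thebibliography}

\end{document}
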